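# Decay law of an isolated monopole into a Dirac monopole in a strong magnetic field gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rate at which an isolated monopole in a spin-1 Bose–Einstein condensate turns into a Dirac monopole. For a strong quadrupole gradient $b$, we prove from the nonlinear Gross–Pitaevskii equation that the initial conversion rate is proportional to $b^{-2\nu/3}$, where $\nu$ is fixed by an eigenvalue problem on the sphere. The exponent $2\nu/3$ is approximately 1.94 for a centered trap and 1.49 for a horizontally displaced one. To leading order, the rate is independent of the spin-dependent interaction, and every emitted atom enters the spin configuration of a Dirac monopole. For an ideal gas we follow the entire decay, which is exponential and has unit yield. We also locate nodal lines in the decay product and construct interacting isolated monopoles that are exactly stationary at every gradient.

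## I. Introduction

Spin-1 Bose–Einstein condensates support two kinds of monopole [1]. In the ferromagnetic phase, a quadrupolar spin texture produces the synthetic magnetic field of a Dirac monopole [2,3]. In the polar phase, the order parameter itself can carry a point defect, known as an isolated monopole [4,5].

Tiurev *et al.* [6] found numerically that the isolated monopole decays into the Dirac monopole in a quadrupole field. The decay was insensitive to the spin-dependent interaction and slower in stronger gradients, and they posed the problem of extending the lifetime. Ollikainen *et al.* [7] then observed the decay and its singly quantized nodal lines, and confirmed the slowing by comparing two gradients. Both works explain the slowing qualitatively by the reduced overlap of spin domains.

Other studies concern the deformation of the monopole core into an Alice ring [8–11]. Spin flips at a field zero go back to Majorana [12], and the resulting resonances have been studied by complex scaling for magnetically trapped atoms [13] and for a two-level conical intersection [14]. To our knowledge, no decay law has been derived for the isolated monopole.

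Here we derive this law in the limit of a strong gradient. The decay originates at the field zero and is driven by the anisotropy of the trap and mean-field potential. Our proofs adapt Mourre's differential inequality [15] and the interaction Morawetz inequality of Colliander *et al.* [16].

Section II describes the model and the monopole core, and Sec. III develops the analytical tools. Section IV contains the decay law and its consequences. In Sec. V we discuss its range of validity.

## II. Theory

### A. Mean-field theory

We set $\hbar=2m=1$ and write the order parameter as a complex Cartesian vector. Omitting three-body loss and the quadratic Zeeman shift, we have

$$
i\partial_t\Psi=(-\Delta+V+bK)\Psi+\mathcal N(\Psi), \tag{1}
$$

$$
K\Psi=(\mathbf B\cdot\mathbf F)\Psi=i\mathbf B\times\Psi,\qquad
\mathcal N(\Psi)=(c_0+c_2)|\Psi|^2\Psi-c_2(\Psi\cdot\Psi)\bar\Psi .
$$

Here $\mathbf B=G\mathbf r$, with $G$ real and invertible. The gradient $b>0$ includes the magnetic moment, whose sign is absorbed in $G$. The quadrupole of Ref. [7] has $G=\pm\operatorname{diag}(1,1,-2)$.

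We assume $c_0\ge0$ and $c_0+c_2\ge0$, as in rubidium and sodium. The optical trap has finite depth: $V$ is smooth and decays rapidly together with its derivatives.

Throughout, $\|\cdot\|$ is the $L^2$ norm. Constants implied by $\lesssim$ are independent of $b$, and limits refer to $b\to\infty$ unless stated otherwise.

### B. Isolated and Dirac monopoles

Let $P_-$, $P_0$ and $P_+$ project on the eigenvalues $-|\mathbf B|$, $0$ and $|\mathbf B|$ of $K$. The range of $P_-$ is the strong-field-seeking ferromagnetic state. Its Berry flux through a surface enclosing the origin is $\pm4\pi$, so it hosts the Dirac monopole [2,7]. Its population is

$$N_{\rm D}(t)=\|P_-\Psi(t)\|^2 .$$

We call states in the range of $P_0$ *field locked*. The isolated monopole is the field-locked ground state

$$\Phi=g(\mathbf r)\,\mathbf B(\mathbf r),\qquad g>0,\qquad N=\|\Phi\|^2,$$

with chemical potential $\mu<0$. It is polar, and its nematic vector is $\hat{\mathbf B}$.

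Write $|\mathbf B|=r\,w(\Omega)$. Since $\Delta(g\mathbf B)=\mathbf B\Delta g+2G\nabla g$, the component of the stationary equation along $\mathbf B$ is

$$
\Big(\partial_r^2+\frac4r\partial_r-\frac{\Lambda}{r^2}\Big)g=Wg,\qquad
\Lambda=-w^{-2}\nabla_\Omega\cdot w^2\nabla_\Omega, \tag{2}
$$

where $W=V+c_0|\Phi|^2-\mu$.

We assume that the trap binds a field-locked atom, with lowest energy $E_0<0$. For $c_0>0$ and $E_0<\mu<0$, energy minimization gives a positive solution, which is unique by the usual convexity argument [17]. For $c_0=0$ we take $\mu=E_0$. In both cases $\Phi$ is bounded and decays exponentially with its derivatives.

The transverse component of the stationary equation leaves a real residual,

$$
(-\Delta+V+bK-\mu)\Phi+\mathcal N(\Phi)=s,\qquad s=-2(G\nabla g)_\perp . \tag{3}
$$

This residual drives the decay. Neither $\Phi$ nor $s$ depends on $b$ or $c_2$.

### C. Structure of the monopole core

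Let $\Lambda Y_k=\kappa_kY_k$, with $Y_k$ real and $\int w^2Y_k^2\,d\Omega=1$, and define

$$\nu_k=\sqrt{9/4+\kappa_k}.$$

Boundedness of $\Phi$ gives $g=O(1/r)$. We apply separation of variables at a conical point [18] to Eq. (2) twice. The first application shows that $g$ is bounded, and the second gives, for every $\epsilon>0$,

$$
g=g(0)+\sum_{3/2<\nu_k<7/2}a_k\,r^{\nu_k-3/2}Y_k+O(r^{2-\epsilon}). \tag{4}
$$

Interior elliptic estimates on dyadic shells allow this expansion to be differentiated.

Denote the first nonvanishing term of the sum by $a\,r^{\nu-3/2}Y$. We assume

$$3/2<\nu<3, \tag{5}$$

and verify this for the traps of interest in Sec. IV D. The leading part of $s$ at the origin is then $a\sigma$, where

$$\sigma=-2\big[G\nabla(r^{\nu-3/2}Y)\big]_\perp .$$

The field $\sigma$ is homogeneous of degree $\nu-5/2$. It is nonzero because $Y$ is not constant.

The kinetic and Zeeman energies balance at the length $\ell=b^{-1/3}$. Our small parameter is $\delta=\ell^\nu$.

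## III. Methods

### A. Complex scaling

The operator $H=-\Delta+bK-\mu$ is essentially self-adjoint on $C_c^\infty$, by Nelson's commutator theorem [19]. We often use Hardy's inequality $\|y/r\|\le2\|\nabla y\|$, and write $\dot H^1$ for the space in which both sides are finite.

For $\operatorname{Im}\lambda<0$, $\operatorname{Im}z>0$ and $f\in H^{-1}$, the equation $(-\lambda\Delta+K-z)y=f$ has a unique solution $y=R(\lambda,z)f$ in $H^1$. It satisfies

$$
|\operatorname{Im}\lambda|\,\|\nabla y\|^2+\operatorname{Im}z\,\|y\|^2=\operatorname{Im}\langle f,y\rangle . \tag{6}
$$

To obtain Eq. (6), and hence uniqueness, test the equation with $y$ times a cutoff and take the imaginary part, which removes $K$. Existence follows from the Lax–Milgram theorem with $K$ truncated, followed by a weak limit. A Neumann series shows that $R$ is analytic.

If $rf\in L^2$, the same argument applies at $z=0$ in $\dot H^1$. Uniqueness then gives $R(\lambda,z)f\rightharpoonup R(\lambda,0)f$ as $z\to0$.

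**Lemma 1.** Let $0<\theta_0\le\arg z<\pi$ and $0<\varepsilon\le\min(\theta_0/2,\pi/6)$. Put $R_\varepsilon=R(e^{-3i\varepsilon},e^{-i\varepsilon}z)$ and $R_0=(-\Delta+K-z)^{-1}$. Then, uniformly in $z$ and $\varepsilon$,

$$
\|r^{-1}R_\varepsilon r^{-1}\|\lesssim1,\qquad
\|r^{-1}(R_\varepsilon-R_0)r^{-1}\|\lesssim\varepsilon^{1/2}.
$$

By scaling, the same bounds hold with $bK$ in place of $K$.

*Proof.* Take $f,h\in C_c^\infty$ and set $f_\tau(\mathbf r)=e^\tau f(e^\tau\mathbf r)$. Because $K$ is linear in $\mathbf r$, the quantity $\langle h_\tau,R(e^{-3\tau}\lambda,e^{-\tau}z)f_\tau\rangle$ is independent of the real parameter $\tau$. Differentiating and using analyticity, we find

$$
\partial_\varepsilon\langle h,R_\varepsilon f\rangle=-i\langle Dh,R_\varepsilon f\rangle-i\langle h,R_\varepsilon Df\rangle,\qquad D=\mathbf r\cdot\nabla+1 .
$$

Integration by parts gives $|\langle Dh,y\rangle|\le5\|rh\|\|\nabla y\|$.

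Let $m_\varepsilon=\|r^{-1}R_\varepsilon r^{-1}\|$. Equation (6) gives $\|\nabla R_\varepsilon r^{-1}\|^2\le m_\varepsilon/\sin3\varepsilon$, and likewise for $R_\varepsilon^\dagger$. Hence

$$
m_\varepsilon\le\frac4{\sin3\varepsilon},\qquad
\|\partial_\varepsilon(r^{-1}R_\varepsilon r^{-1})\|\le10\Big(\frac{m_\varepsilon}{\sin3\varepsilon}\Big)^{1/2}.
$$

Since $\varepsilon^{-1/2}$ is integrable, $m_\varepsilon^{1/2}$ stays bounded as $\varepsilon\to0$. A second integration gives the Hölder bound. The limit is $R_0$, because $R_\varepsilon f$ is bounded in $L^2$ and its weak limits solve the unscaled equation. ∎

Call a sequence $z_b\to z_0$ *admissible* if $\operatorname{Im}z_b>0$ and $\mu+z_0\notin[0,\infty)$. Let $H_0$ be the operator defined by the quadratic form of $-\Delta-\mu$ on field-locked states.

**Lemma 2.** Let $z_b$ be admissible, $f_b\in L^2$, and $y_b=(H-z_b)^{-1}f_b$.

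(i) If $rf_b\rightharpoonup rf$ in $L^2$, then $\|y_b/r\|$ is bounded and $y_b\to(H_0-z_0)^{-1}P_0f$ in $L^2_{\rm loc}$.

(ii) For $L\ge1$,

$$\|(1-P_-)y_b\|_{r>2L}\lesssim\|f_b\|_{r>L}+\|y_b\|/L .$$

*Proof.* (i) First consider the complex-scaled equation at fixed $\varepsilon>0$. By Eq. (6), its solutions $y$ are bounded in $H^1$, and hence locally compact in $L^2$. Since $bKy$ is bounded in $H^{-1}$, every limit is field locked.

Testing with field-locked functions removes $K$ and identifies the limit as the complex-scaled resolvent of $H_0$ applied to $P_0f$. Lemma 1 lets us send $\varepsilon\to0$ uniformly in $b$.

(ii) Let $Q=\chi_L(1-P_-)$, where $\chi_L$ rises smoothly from 0 to 1 on $L<r<2L$. Then

$$(-\Delta+bKP_+-\mu-z_b)Qy_b=Qf_b-[\Delta,Q]y_b .$$

The commutator has norm $O(1/L)$ from $L^2$ to $H^{-1}$. Since $KP_+\ge0$, the operator on the left has a uniformly bounded inverse from $H^{-1}$ to $L^2$. ∎

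### B. Response of the core

Away from the core, the spin follows the field adiabatically. We subtract this part of the response. Take a smooth radial function $\chi$ equal to 0 for $r<1$ and to 1 for $r>2$, and set

$$
v=-\chi(r/\ell)(bK)^{-1}s,\qquad \tilde s=s+Hv=[1-\chi(r/\ell)]s-(\Delta+\mu)v .
$$

Here $K^{-1}s=i\mathbf B\times s/|\mathbf B|^2$. Since $s$ is real, $v$ is pointwise orthogonal to both $s$ and $\Phi$.

Equation (4) gives $|\partial^kv|\lesssim\ell^3r^{\nu-7/2-k}e^{-cr}$ on $r>\ell$, for some $c>0$. Integrating and using Eq. (5), we obtain

$$
\|(1+r)v\|+\|\tilde s\|_{r>1}=o(\delta),\qquad
\|\nabla v\|+\|r\tilde s\|+\ell\|\tilde s\|\lesssim\delta . \tag{7}
$$

If $\nu>2$, we also have $\|\nabla\tilde s\|\lesssim\delta/\ell^2$.

The corresponding fields on the scale of the core are

$$v_0=-\chi K^{-1}\sigma,\qquad \sigma_\lambda=(1-\chi)\sigma-\lambda\Delta v_0 .$$

Because $\nu<3$, we have $v_0\in\dot H^1$ and $r\sigma_\lambda\in L^2$. Dominated convergence gives

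$$
\ell^{5/2-\nu}\,r\,\tilde s(\ell\mathbf r)\to a\,r\sigma_1\ \text{ in }L^2,\qquad
\delta^{-2}\|\nabla v\|^2\to a^2\|\nabla v_0\|^2 . \tag{8}
$$

In particular, $r\tilde s/\delta$ concentrates at the origin and tends weakly to zero.

**Lemma 3.** Let $X\in\dot H^1$ be the unique solution of the real equation

$$-\Delta X-\mathbf B\times X=\sigma, \tag{9}$$

and put $C=\|\nabla X\|^2>0$. There is a constant $I$ such that, for every admissible sequence,

$$
\delta^{-2}\langle\tilde s,(H-z_b)^{-1}\tilde s\rangle\to a^2\big(\|\nabla v_0\|^2-I\big),\qquad
\operatorname{Im}I=-C\sin\frac{\pi\nu}3 .
$$

*Proof.* For $\operatorname{Im}\lambda<0$, put $y_\lambda=R(\lambda,0)\sigma_\lambda$ and define the analytic function

$$I(\lambda)=\lambda\|\nabla v_0\|^2-\langle\sigma_{\bar\lambda},y_\lambda\rangle .$$

After rescaling by $\ell$, the spectral parameter is $\ell^2(\mu+z_b)$, which tends to zero. By Lemma 1 and Eq. (8), the desired limit exists and equals the limit of $a^2\langle\sigma_1,R(\lambda,0)\sigma_1\rangle$ along $\lambda=e^{-3i\varepsilon}\to1$. Replacing $\sigma_1$ by $\sigma_\lambda$ or $\sigma_{\bar\lambda}$ costs $O(\varepsilon)$. This proves the first claim, with $I=\lim_{\varepsilon\to0}I(e^{-3i\varepsilon})$.

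The field $X_\lambda=v_0-y_\lambda$ is the unique $\dot H^1$ solution of $(-\lambda\Delta+K)X_\lambda=-\sigma$. Equation (6) and $\sigma_{\bar\lambda}=\sigma_\lambda+(\lambda-\bar\lambda)\Delta v_0$ give

$$\operatorname{Im}I(\lambda)=\operatorname{Im}\lambda\,\|\nabla X_\lambda\|^2 .$$

Uniqueness implies, for $k>0$,

$$X_{k^3\lambda}(\mathbf r)=k^{\nu-7/2}X_\lambda(\mathbf r/k),\qquad X_{-\bar\lambda}=-\overline{X_\lambda},\qquad X_{-i}=-iX .$$

Thus $\operatorname{Im}I(\lambda)$ is harmonic, homogeneous of degree $p=2\nu/3-1$, symmetric about the imaginary axis, and equal to $-C$ at $\lambda=-i$. The only such function is

$$\operatorname{Im}I(\lambda)=-C|\lambda|^p\cos\big[p(\arg\lambda+\pi/2)\big].$$

Letting $\lambda\to1$ completes the proof. ∎

## IV. Results

### A. Decay of the isolated monopole

Define

$$\gamma=2a^2C\sin(\pi\nu/3)>0 .$$

The number $C$ depends only on the field geometry and the angular mode $Y$. For a given mode, the trap and $c_0$ enter only through $a$, and $c_2$ does not enter.

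**Theorem 1.** Assume Eq. (5), and assume either $\nu>2$ or $c_0=c_2=0$. Fix $T>0$, and let $\Psi\in C([0,T];H^2)$ solve Eq. (1) with $\Psi(0)=\Phi$. For each $0<t\le T$,

$$
N_{\rm D}(t)=\gamma\,t\,b^{-2\nu/3}\,[1+o(1)], \tag{10}
$$

$$
\big\|(1-P_-)\Psi(t)-e^{-i\mu t}\Phi\big\|^2=o(b^{-2\nu/3}). \tag{11}
$$

By number conservation, the Dirac monopole therefore receives a fraction tending to one of the atoms that leave the field-locked state. Moreover, the lifetime of the interacting isolated monopole diverges with the gradient.

*Proof.* Let $u_1$ solve $i\partial_tu_1=Hu_1+\tilde s$ with $u_1(0)=0$. Explicitly,

$$u_1=f_t(H)\tilde s,\qquad f_t(E)=-i\int_0^te^{-iEt'}dt' .$$

Let $\rho_b$ be the spectral measure of $H$ in the vector $\tilde s/\delta$. By Lemma 3,

$$\operatorname{Im}\int\frac{d\rho_b(E)}{E-z}\to\frac\gamma2$$

throughout the upper half plane. By uniqueness of the Poisson representation, the finite measures $d\rho_b/(1+E^2)$ converge weakly to $\gamma\,dE/[2\pi(1+E^2)]$, with no mass escaping to infinity. For every continuous $f$ with $f(E)=O(1/|E|)$ at infinity, it follows that

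$$\delta^{-2}\|f(H)\tilde s\|^2\to\frac\gamma{2\pi}\int|f|^2dE . \tag{12}$$

Since $\int|f_t|^2dE=2\pi t$, we obtain $\|u_1\|^2=\gamma t\delta^2[1+o(1)]$.

Next we locate the emitted atoms. For fixed $\operatorname{Im}z>0$, the vector $y=(H-z)^{-1}\tilde s/\delta$ is bounded in $L^2$. Lemma 2(i) shows that it tends to zero locally. Lemma 2(ii), with $L\to\infty$, then gives $(1-P_-)y\to0$ globally.

The functions $e^{izt'}$ span a dense subspace of $L^2(0,\infty)$, so $f_t$ is an $L^2$ limit of linear combinations of $(E-z)^{-1}$. Equation (12) transfers both properties to $u_1$:

$$
\|(1-P_-)u_1\|=o(\delta),\qquad \|u_1\|_{r<L}=o(\delta)\ \text{ for each fixed }L . \tag{13}
$$

In Appendix A we deduce from Eq. (13) that the trap and the interactions do not affect the leading term:

$$\sup_{t\le T}\|e^{i\mu t}\Psi-\Phi-u_1\|=o(\delta). \tag{14}$$

Since $P_-\Phi=0$, Eqs. (10) and (11) follow. ∎

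For an ideal gas we can follow the conversion to completion.

**Theorem 2.** Assume Eq. (5), $c_0=c_2=0$ and $\Psi(0)=\Phi$. For every $\tau>0$, at $t=\tau b^{2\nu/3}$,

$$
\frac{|\langle\Phi,\Psi(t)\rangle|^2}{N^2}\to e^{-\gamma\tau/N},\qquad
\frac{N_{\rm D}(t)}N\to1-e^{-\gamma\tau/N}.
$$

*Proof.* Put $\Phi_b=\Phi+v$ and $s'=(H+V)\Phi_b=\tilde s+Vv$. For $\operatorname{Im}\zeta>0$, decompose

$$y=\delta^2(H+V-\delta^2\zeta)^{-1}\Phi_b=\alpha\Phi_b+\delta y',\qquad\langle\Phi,y'\rangle=0 .$$

Both $\|y\|$ and $\alpha$ are bounded, and

$$(H-\delta^2\zeta)y'=-Vy'-\alpha s'/\delta+\delta(1+\alpha\zeta)\Phi_b . \tag{15}$$

The sequence $\delta^2\zeta$ is admissible because $\mu<0$.

We claim that $\|rVy'\|\to0$. Otherwise, divide Eq. (15) by this norm along a subsequence on which it is bounded below. Lemma 2(i) and the decay of $V$ and $\Phi$ then produce a field-locked limit $y_\infty$ with

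$$(H_0+V)y_\infty=0,\qquad\|rVy_\infty\|=1,\qquad\langle\Phi,y_\infty\rangle=0 .$$

This contradicts the nondegeneracy of the positive ground state. Lemma 1 now gives

$$\big\|r^{-1}\big[y'+\alpha(H-\delta^2\zeta)^{-1}\tilde s/\delta\big]\big\|\to0 . \tag{16}$$

Pairing the equation for $y$ with $\Phi_b$ yields

$$\langle s',y\rangle-\delta^2\zeta\langle\Phi_b,y\rangle=\delta^2\|\Phi_b\|^2 .$$

The pointwise orthogonality of $\Phi$, $s$ and $v$ gives $\langle s',\Phi_b\rangle=\|\nabla v\|^2+o(\delta^2)$. Combining this with Eqs. (8) and (16) and Lemma 3, we find $\langle s',y\rangle=\alpha a^2I\delta^2+o(\delta^2)$. Hence

$$\alpha\to\frac1{a^2I/N-\zeta}.$$

The spectral measure of $(H+V)/\delta^2$ in the state $\Phi/\sqrt N$ therefore converges to a Lorentzian of half width $\gamma/2N$. Its Fourier transform gives the first assertion.

By Eq. (16) and Lemma 2(i), $y-\alpha\Phi\to0$ locally. Apply Lemma 2(ii) with source $\delta^2\Phi_b-Vy$ and let $L\to\infty$. This shows that $\Pi y\to0$, where

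$$\Pi=1-P_--|\Phi\rangle\langle\Phi|/N .$$

The function $e^{-iE\tau}$ is the bounded pointwise limit of $(1+iE\tau/n)^{-n}$. Each of these is a uniform limit of linear combinations of $(E-\zeta)^{-1}$ with $\operatorname{Im}\zeta>0$. Convergence of the spectral measures then gives $\Pi\Psi(\tau/\delta^2)\to0$. Number conservation yields the second assertion. ∎

### B. Nodal lines

Symmetry fixes nodal lines of the emitted component at every gradient, with interactions included. Let $G$ be diagonal, and let $V$ be invariant under the rotation $O$ by $\pi$ about a coordinate axis. Equation (1) and the initial state share this symmetry, so

$$\Psi(O\mathbf r,t)=O\Psi(\mathbf r,t).$$

On the axis, $\Psi$ is therefore parallel to the axis, and hence to $\mathbf B$. Thus $P_-\Psi$ vanishes on two half lines that meet at the monopole, and any atoms on these lines are polar.

Let $e_0$ be the strong-field-seeking spinor on one half line, and use the normalized vector $P_-(\mathbf r)e_0$ as a regular local frame. Since $Oe_0=-e_0$, the amplitude of $P_-\Psi$ in this frame is odd under $O$. Its winding number is therefore odd on every small circle about the half line on which it has no zero.

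If the trap and field are axially symmetric about this axis, the amplitude is proportional to $e^{\pm i\varphi}$, with opposite signs on the two half lines. We then obtain singly quantized lines whose circulation reverses at the monopole, which is the structure reported in Refs. [6,7].

These arguments do not exclude further zeros. In a perfectly centered axisymmetric trap, for example, the whole equatorial plane is nodal.

### C. Monopoles that do not decay

**Proposition.** The state $e^{-i\mu t}\Phi$ solves Eq. (1) exactly if and only if $V+c_0|\Phi|^2$ is spherically symmetric. It then does so for every $b$ and every $c_2$.

*Proof.* By Eq. (3), the state is an exact solution precisely when $G\nabla g$ is parallel to $G\mathbf r$. This means that $g$ is radial, and Eq. (2) then makes $W$ radial.

Conversely, if $W$ is radial, the $w^2$-weighted angular average of $g$ solves the same linear equation as $g$. The positive ground state of that equation is unique, so $g$ equals its average. ∎

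The calculation also applies to confining traps. For any amplitude $A$ and width $d$, an explicit solution is

$$
\Phi=A\,e^{-r^2/2d^2}\,\mathbf B,\qquad
V=\frac{r^2}{d^4}-c_0A^2|\mathbf B|^2e^{-r^2/d^2},\qquad\mu=\frac5{d^2}.
$$

A spin-independent correction to the trap thus removes the source of the decay at any gradient. For $c_0>0$, a spherical trap alone never does so in a quadrupole field, because a radial $g$ gives the anisotropic density $g^2|\mathbf B|^2$.

### D. Dependence of the rate on the gradient

We now take $G=\pm\operatorname{diag}(1,1,-2)$, so that $w^2=1+3\cos^2\theta$, and consider three geometries.

(a) *Centered.* The trap depends only on $r$ and $|\cos\theta|$ and is nondecreasing in $|\cos\theta|$, strictly so if $c_0=0$. This includes oblate traps, the shape used in Ref. [7].

(b) *Horizontally displaced.* The trap is even in $y$ and $z$, and $V(x,y,z)<V(-x,y,z)$ for $x>0$.

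(c) *Vertically displaced.* The trap is axisymmetric, and $V(x,y,z)<V(x,y,-z)$ for $z>0$.

Gaussian wells realize all three cases. Appendix B proves that the lowest anisotropic mode allowed by symmetry has $a\neq0$ in each case, and derives the following values.

| Trap | Proved bounds on $\kappa=\nu^2-9/4$ | $\nu$ (approx.) | Exponent $2\nu/3$ (approx.) |
|---|---|---|---|
| (a) | $9/2\le\kappa\le120/19$ | 2.90 | 1.94 |
| (b) | $2\le\kappa\le11/4$ | 2.23 | 1.49 |
| (c) | $0<\kappa\le8/7$ | 1.82 | 1.21 |

The bounds establish Eq. (5) in all three cases, and $\nu>2$ in cases (a) and (b). The interacting decay law therefore holds for centered and horizontally displaced traps. The ideal-gas laws hold for all three.

Within each geometry, the exponent is independent of the atom number, the scattering lengths and the trap frequencies. Displacing the trap changes the power of the gradient as well as the prefactor.

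## V. Conclusion

We have derived the decay of an isolated monopole into a Dirac monopole from the Gross–Pitaevskii equation. In the strong-gradient limit, the slowing observed in Ref. [7] takes the form of the power law in Eq. (10). In the same limit we have proved the insensitivity to $c_2$ and the selection of the strong-field-seeking state, both seen numerically in Ref. [6].

The law is asymptotic and requires $\ell$ to be small compared with the healing length and the trap size. The emitted atoms then leave the trap, so the Dirac monopole is carried by an outgoing cloud. In Ref. [7], $\ell\approx0.6\ \mu$m exceeds the healing length and the product remains trapped, so we do not predict the two rates measured there. A more suitable setting is $^{87}$Rb at 200 G/cm with a mean-field energy of $h\times200$ Hz, where $\ell\approx0.16\ \mu$m and the healing length is about $0.5\ \mu$m.

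With interactions, our result covers arbitrary fixed times but not the full decay time, on which slow instabilities may act. The interacting law in geometry (c) and the stability of the exact solutions of Sec. IV C also remain open.

## Appendix A: Control of the nonlinear terms

We prove Eq. (14). Write $e^{i\mu t}\Psi=\Phi+v+u$, so that $u(0)=-v$ and

$$
i\partial_tu=Hu+\mathcal N(u)+\tilde s+e,\qquad |e|\lesssim|v|+\omega|u|+|u|^2 .
$$

Here

$$e=V(v+u)+\mathcal N(\Phi+v+u)-\mathcal N(\Phi)-\mathcal N(u),$$

and $\omega$ is a fixed bounded function that vanishes at infinity.

Equation (12) implies $\sup_{t\le T}\|u_1\|\le A_0\delta$ for some constant $A_0$. We work on the maximal initial interval on which $\|u\|\le(A_0+1)\delta$. Suppose first that $\nu>2$.

*Gradient bound.* Let $U=(c_0|\Psi|^4+c_2|\Psi^\dagger\mathbf F\Psi|^2)/2\ge0$ and

$$\mathcal E=\|\nabla\Psi\|^2+\int(V|\Psi|^2+U).$$

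Since $U$ is invariant under local spin rotations,

$$|\dot{\mathcal E}|=2b\,\Big|\operatorname{Im}\sum_k\langle\partial_k\Psi,(\partial_kK)\Psi\rangle\Big| .$$

The term quadratic in $\Phi$ vanishes, because $\partial_k\mathbf B\times\mathbf B$ is orthogonal to $\partial_k(g\mathbf B)$. After an integration by parts, the remaining terms are $O[b\delta(1+\|\nabla\Psi\|)]$. Since $b\delta\to\infty$, integration in time gives $\|\nabla u\|\lesssim b\delta$.

The same bound holds for $u_1$, because $\partial_t\|\nabla u_1\|\lesssim b\|u_1\|+\|\nabla\tilde s\|$.

*Interaction Morawetz bound.* Put $f=\tilde s+e$, $n=|u|^2$ and $\mathbf j=2\operatorname{Im}u^\dagger\nabla u$. Then

$$\partial_tn+\nabla\cdot\mathbf j=2\operatorname{Im}u^\dagger f,$$

$$
\partial_tj_k=\partial_k\Delta n-4\partial_l\operatorname{Re}(\partial_ku^\dagger\partial_lu)-2\partial_kU(u)-2b\,u^\dagger(\partial_kK)u+2\operatorname{Re}(f^\dagger\partial_ku-u^\dagger\partial_kf).
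$$

Following Ref. [16], we differentiate

$$\mathcal M=\iint n(\mathbf r')\,\mathbf j(\mathbf r)\cdot\frac{\mathbf r-\mathbf r'}{|\mathbf r-\mathbf r'|},\qquad|\mathcal M|\le2\|u\|^3\|\nabla u\| .$$

The contributions to $\dot{\mathcal M}$ are as follows.

- The term $\partial_k\Delta n$ gives $8\pi\int|u|^4$.
- The kinetic stress and $\nabla\cdot\mathbf j$ together give a nonnegative term, by convexity of $|\mathbf r-\mathbf r'|$ and the Cauchy–Schwarz inequality.
- The pressure term is nonnegative, because $U\ge0$.
- The Zeeman force gives $O(b\|u\|^4)$.
- The terms containing $f$ give $O(\|u\|^2\|\nabla u\|\|f\|)$, by integration by parts and Hardy's inequality.

With $Z^4=\iint|u|^4\,d\mathbf r\,dt$, Eq. (7) therefore yields

$$Z^4\lesssim b\delta^4+b\delta^3(\delta/\ell+Z^2).$$

Consequently,

$$Z^4\lesssim\delta^2\big(\ell^{2\nu-4}+\ell^{4\nu-6}\big)=o(\delta^2).$$

The same calculation gives $\iint|u_1|^4=o(\delta^2)$.

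*Comparison.* The difference $\eta=u-u_1$ satisfies

$$\partial_t\|\eta\|^2\lesssim\|\eta\|^2+\|v\|^2+\|\omega u_1\|^2+\int(|u|^4+|u_1|^4).$$

By Eq. (13) and dominated convergence, $\int_0^T\|\omega u_1\|^2dt=o(\delta^2)$. Gronwall's inequality gives $\sup_t\|\eta\|=o(\delta)$. The interval therefore extends to $T$, and Eq. (14) follows.

For an ideal gas the quartic terms are absent. Only the comparison step is then needed, and it does not require $\nu>2$.

Finally, the existence of $\Psi$ need not be assumed if the field is multiplied by a smooth cutoff at a large distance. The Zeeman term is then bounded, and global $H^2$ existence for the defocusing cubic equation is standard [20]. The estimates above are uniform in the cutoff, and at fixed $b$ the linear solution $u_1$ converges as the cutoff recedes. Theorem 1 thus holds for every sufficiently distant cutoff, depending on $b$.

## Appendix B: Amplitudes and exponents

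*Nonvanishing of $a$.* Choose $\beta^2>\sup(V-\mu+3c_0|\Phi|^2)$ and set $J=(\beta^2-W)g>0$. Project Eq. (2) on a mode $Y$ and apply the radial Green function. The coefficient of $r^{\nu-3/2}Y$ in $g$ is

$$
a=\frac{(\beta/2)^\nu}{\Gamma(\nu+1)}\int_0^\infty dr\,r^{5/2}K_\nu(\beta r)\int d\Omega\,w^2YJ, \tag{B1}
$$

where $K_\nu>0$ is the modified Bessel function. For constant $Y$, this shows that $g(0)>0$.

We compare pairs of points, labeled 1 and 2, at equal radius. In case (a), take $|\cos\theta_1|<|\cos\theta_2|$. In cases (b) and (c), take mirror images, with point 1 on the deeper side. We claim that $g_2\le g_1$.

Choose $L$ such that $W>0$ for $r\ge L$. Let $k\ge1$ be the supremum of $g_2/g_1$ over $r\le L$. If the claim fails, $g_2-kg_1$ attains a nonnegative global maximum at a pair with $r>0$ and $g_2>g_1$.

At that pair, Eq. (2) gives $W_2g_2\le kW_1g_1$, whereas the hypotheses give $W_2>W_1$. If the maximum is zero, these inequalities are incompatible. If it is positive, then $r>L$ and $W_1>0$, so they are again incompatible. This proves the claim, and our choice of $\beta$ then gives $J_2<J_1$.

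In cases (b) and (c), the relevant mode is odd under the reflection and has one sign on each side. The angular integral in Eq. (B1) therefore has a strict sign.

In case (a), $Y$ has zero weighted mean and, by Sturm's theorem, exactly one zero on $0<\theta<\pi/2$. Integrating the eigenvalue equation once shows that $Y$ is monotone there. Chebyshev's integral inequality again gives a strict sign. Hence $a\ne0$ in all three cases.

*Bounds on $\kappa$.* The trial functions $\cos^2\theta-7/15$, $\sin\theta\cos\varphi$ and $\cos\theta$ have zero weighted mean. Their Rayleigh quotients are $120/19$, $11/4$ and $8/7$, which are the upper bounds in the table.

For the lower bounds, direct differentiation gives

$$w\Lambda w^{-1}=-\Delta_\Omega-2+w^{-2}+4w^{-4}\ge-\Delta_\Omega-\tfrac32 .$$

By the min–max principle in each symmetry sector, every mode other than the constant and the three dipoles has $\kappa\ge9/2$. Moreover,

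$$\Lambda(\sin\theta\cos\varphi)=\big(2+6\cos^2\theta/w^2\big)\sin\theta\cos\varphi .$$

Pairing this identity with the lowest mode of the same symmetry gives $\kappa\ge2$ in case (b). These bounds also confirm that the modes used above are the lowest ones allowed in each geometry.

*Values of $\kappa$.* At fixed azimuthal number $m$ and parity, $w^2(\Lambda-\kappa)/2$ is tridiagonal in the spherical harmonics. Its diagonal and off-diagonal elements are

$$d_l=[l(l+1)-\kappa](1+p_l)-3p_l,\qquad o_l=[l(l+3)-\kappa]\,q_l,$$

where

$$
p_l=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)},\qquad
q_l^2=\frac{9\,[(l+1)^2-m^2][(l+2)^2-m^2]}{4(2l+1)(2l+3)^2(2l+5)} .
$$

The eigenvalues solve

$$d_l=\cfrac{o_l^2}{d_{l+2}-\cfrac{o_{l+2}^2}{d_{l+4}-\cdots}},$$

starting from $(l,m)=(0,0)$, $(1,1)$ and $(1,0)$ in cases (a), (b) and (c). Truncating the fraction after a few levels gives the lowest nonzero roots $\kappa\approx6.18$, $2.73$ and $1.06$. The proofs use only the bounds, not these approximate values.
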